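\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cat}{{}^\frown}
\newcommand{\up}{^{\uparrow}}

\begin{document}
\title[Density-1 Sets and Generic Reduction]{Density-1 Sets, the Hyperarithmetic Reals, and the Complexity of Generic Reduction: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic reduction turns correct information about most bits of one real into correct information about most bits of another. Igusa proved that a real is hyperarithmetic exactly when its image in the generic degrees lies below a density-1 set, and that generic reducibility is $\mathbf{\Pi}^1_1$-complete. We give short proofs of both theorems. They rest on one observation: a reduction finds all of its correct answers on any real that agrees with the intended one on a density-1 set. This gives an explicit $\Delta^1_1$ definition for the first theorem. For the second, it lets us replace the original construction by the parities along the edges of a labelled tree.
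\end{abstract}

\maketitle

\section{Introduction}

An algorithm can be useful without solving every instance of its problem, provided that it is never wrong and only rarely silent. Kapovich, Miasnikov, Schupp and Shpilrain \cite{KMSS} made this the basis of generic-case complexity, and Jockusch and Schupp \cite{JS} developed the corresponding recursion theory. To obtain a degree structure, one allows the oracle, too, to be silent on rare occasions. We recall the definitions in the form used by Igusa \cite{I}. A \emph{real} is a subset of $\N$, identified with its characteristic function.

\begin{defn}
A real $A$ is \emph{density-1} if $|A\cap[0,n)|/n$ tends to $1$. A \emph{generic computation} of a real $A$ is a computation that halts on a density-1 set of inputs and outputs $A(n)$ whenever it halts on $n$.
\end{defn}

\begin{defn}
A \emph{generic oracle} for $A$ is a set $(A)$ of coded triples $\langle n,x,l\rangle\in\N\times\{0,1\}\times\N$ such that $x=A(n)$ for each of its triples, and such that the numbers $n$ occurring as first coordinates form a density-1 set. If $\langle n,x,l\rangle\in(A)$ for some $l$, we say that $(A)$ \emph{answers $x$ at $n$}.

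We write $A\geq_g B$ if a single Turing functional generically computes $B$ from every generic oracle for $A$.
\end{defn}

The Turing degrees are embedded in the resulting structure by giving each bit a set of positive density to itself \cite{JS}.

\begin{defn}
Put $[j,k]=2^j(2k+1)$, and call $\{[j,k]:k\in\N\}$ \emph{column $j$}. For a real $X$, let $\R(X)$ be the union of the columns $j$ with $j\in X$.
\end{defn}

Besides the fact that two density-1 sets have a density-1 intersection, all we need to know about density is the following observation, which goes back to \cite{JS}.

\begin{obs}\label{columns}
A density-1 set meets every column. A set that meets each column only finitely often has a density-1 complement.
\end{obs}

\begin{proof}
Column $j$ has density $2^{-j-1}>0$. If $D$ meets each column finitely often, then for every $m$, all but finitely many elements of $D$ are multiples of $2^m$. So $D$ has upper density at most $2^{-m}$ for every $m$.
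\end{proof}

Our purpose is to reprove the two principal results of \cite{I}: the characterization of the hyperarithmetic reals (Theorem 2.15 there, Theorem \ref{hyp} here) and the $\mathbf{\Pi}^1_1$-completeness of $\geq_g$ (Theorem 3.1 in both papers). The proofs in \cite{I} are the only earlier ones we know.

For the first result, Igusa passes in both directions through Solovay's theorem \cite{Sol} that the hyperarithmetic reals are those uniformly computable from all sufficiently large functions. In the harder direction, he turns a large function into a compact class of density-1 sets, and lets pairs of these sets vote on each bit. We need neither Solovay's theorem nor the voting, because the reduction itself supplies a $\Delta^1_1$ definition. For the second result, he codes bits on a tree at graded densities, connects them by deduction procedures, and maintains restraints on those procedures, with an induction to verify the construction. We record one parity bit for each edge of a tree, and the verification consists of flipping one set of labels.

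We use only textbook facts, for which see \cite{Sacks} and \cite{Kec}. The hyperarithmetic reals are the $\Delta^1_1$ reals. For each $\Sigma^1_1$ set $X\subseteq\N$ there is a uniformly recursive sequence of trees $T_n\subseteq\omega^{<\omega}$ such that $n\in X$ if and only if $T_n$ has an infinite path. The $\Pi^1_1$ relations are closed under number quantifiers, and the set of well-founded trees is $\mathbf{\Pi}^1_1$-complete.

\section{Density-1 Reals}

\subsection{Two lemmas}

Each lemma of this subsection will be used once for each theorem.

For the first, we hand the reduction finite pieces of an arbitrary real $Y$ and collect everything that it says. This device is a form of the more-is-more functionals of \cite{I} and the time-independent functionals of Cholak and Igusa \cite{CI}. What matters here is that $Y$ need not be the real for which the reduction was designed.

\begin{lem}\label{key}
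Suppose $C\geq_g\R(X)$. There is a $\Sigma^0_1$ relation $P(Y,n,i)$, for reals $Y$, numbers $n$ and bits $i$, such that for all $n$:
\begin{enumerate}
\item[(a)] if $P(C,n,i)$ holds, then $i=X(n)$;
\item[(b)] if $Y$ agrees with $C$ on a density-1 set, then $P(Y,n,X(n))$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ be the reduction. Let $P(Y,n,i)$ say that there are a number $k$ and a finite binary string $\rho$ such that $\varphi^\rho([n,k])$ halts with output $i$, and $Y(m)=x$ whenever $\rho(\langle m,x,l\rangle)=1$.

(a) Let $k,\rho$ witness $P(C,n,i)$. Extend $\rho$ to a generic oracle for $C$ by adding every triple $\langle m,C(m),l\rangle$ whose code is at least $|\rho|$. With this oracle $\varphi$ makes no mistakes, so $i=\R(X)([n,k])=X(n)$.

(b) The set $\{\langle m,Y(m),0\rangle:Y(m)=C(m)\}$ is a generic oracle for $C$. With this oracle $\varphi$ halts somewhere in column $n$, by Observation \ref{columns}, and its output there is $X(n)$. Let $\rho$ be the initial segment used.
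\end{proof}

The second lemma is a standard form of K\"onig's lemma. We write $\leq$ for pointwise comparison of functions, or of strings of equal length. For a tree $T\subseteq\omega^{<\omega}$, let
\[
T\up=\{\tau\in\omega^{<\omega}:\sigma\leq\tau\text{ for some }\sigma\in T\text{ with }|\sigma|=|\tau|\}.
\]
This is a tree. It is uniformly recursive in $T$, since the search for $\sigma$ is finite.

\begin{lem}\label{konig}
A function $g$ is a path through $T\up$ if and only if $f\leq g$ for some path $f$ through $T$. In particular, $T\up$ is well-founded if and only if $T$ is.
\end{lem}

\begin{proof}
If $g$ is a path through $T\up$, then $\{\sigma\in T:\sigma\leq g\upharpoonright|\sigma|\}$ is an infinite, finitely branching tree, so it has a path $f$. The converse is immediate.
\end{proof}

\subsection{Bounding hyperarithmetic reals}

We begin with the coding direction. Deleting an initial piece of each column costs nothing in density, and then any surviving entry bounds the length of the deleted piece. Using such bounds to search a tree is a known idea. Greenberg, Harrison-Trainor, Patey and Turetsky \cite[Section 2]{GHPT} use it in showing that the $\Pi^1_1$ sets are those uniformly enumerable from all sufficiently large functions.

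\begin{prop}\label{coding}
If $A$ is hyperarithmetic, then $B\geq_g\R(A)$ for some density-1 real $B$.
\end{prop}

\begin{proof}
Both $A$ and its complement are $\Sigma^1_1$, so there are uniformly recursive trees $T_{n,i}$ such that $T_{n,i}$ has a path if and only if $A(n)=i$. Choose a path $f_n$ through $T_{n,A(n)}$ for each $n$, and let
\[
B=\N\setminus\{[\langle n,m\rangle,k]:n,m\in\N,\ k<f_n(m)\}.
\]
By Observation \ref{columns}, $B$ is density-1.

A generic oracle for $B$ answers $1$ on a density-1 set, and hence somewhere in every column. Let $g_n(m)$ be the first $k$ for which we see it answer $1$ at $[\langle n,m\rangle,k]$. Then $f_n\leq g_n$. By Lemma \ref{konig}, $g_n$ is a path through $T_{n,i}\up$ for $i=A(n)$, and not for the other value of $i$. So we wait until an initial segment of $g_n$ leaves one of these two trees, and the index $i$ of the other tree is $A(n)$. This computes $A$, and hence $\R(A)$, uniformly in the oracle.
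\end{proof}

For the converse, note that any two density-1 sets agree on a density-1 set. We can therefore describe $A$ by quantifying over all of them, without knowing which one is $B$. This is an analogue for density of the converse half of the result in \cite{GHPT} just mentioned; see also \cite{GS}. Intersecting $B$ with other density-1 sets is also an ingredient of Igusa's voting argument.

\begin{prop}\label{bounding}
If $B$ is density-1 and $B\geq_g\R(A)$, then $A$ is hyperarithmetic.
\end{prop}

\begin{proof}
Take $P$ from Lemma \ref{key}, with $C=B$ and $X=A$. Then
\[
A(n)=i\quad\Longleftrightarrow\quad P(Y,n,i)\text{ for every density-1 real }Y.
\]
The forward implication is (b), since $Y$ and $B$ agree on $Y\cap B$. The backward implication is (a), on taking $Y=B$. Being density-1 is an arithmetical property, so the right side is $\Pi^1_1$. Thus $A$ and its complement are both $\Pi^1_1$.
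\end{proof}

Together, Propositions \ref{coding} and \ref{bounding} prove the characterization.

\begin{thm}[Igusa]\label{hyp}
The hyperarithmetic reals are exactly the reals $A$ such that $B\geq_g\R(A)$ for some density-1 real $B$.
\end{thm}

\section{$\mathbf{\Pi}^1_1$-completeness}

The relation $A\geq_gB$ asserts that there is an index for which all oracles satisfy an arithmetical condition, so it is $\Pi^1_1$. The work lies in reducing well-foundedness to it.

\begin{thm}[Igusa]\label{complete}
Uniformly in the jump $T'$ of a tree $T\subseteq\omega^{<\omega}$, one can compute reals $A$ and $B$ such that $T$ is well-founded exactly when $A\geq_gB$. Consequently $\geq_g$ is $\mathbf{\Pi}^1_1$-complete under Borel reductions.
\end{thm}

The idea is to label the nodes of $T\up$ with bits, to label all other strings $0$, and to reveal only whether the labels at the two ends of each edge differ. This is the familiar masking of one bit by another, as in additive secret sharing. A label can be recovered by walking out of the tree and adding up the differences along the way. If $T$ has a path, however, many labels can be flipped together with almost no visible effect.

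We divide the proof into three parts. The first gives the coding and handles well-founded trees, the second chooses the labels, and the third handles ill-founded trees.

\begin{proof}
\textbf{Part 1.}
Identify $\omega^{<\omega}$ with $\N$ by a recursive bijection, and let $U=T\up$. For any real $G$, let $b_G=G\cap U$, and define $A_G$ by $A_G(0)=0$ and
\begin{align*}
A_G([2\sigma,k])&=U(\sigma),\\
A_G([2\sigma+1,k])&=b_G(\sigma)+b_G(\sigma\cat k)\pmod 2,
\end{align*}
for all strings $\sigma$ and numbers $k$. Both $b_G$ and $A_G$ are uniformly recursive in $T\oplus G$.

Suppose that $T$ is well-founded. Given a generic oracle for $A_G$, we compute $b_G(\sigma)$ as follows. Wait for an answer in column $2\sigma$, which tells us whether $\sigma\in U$. If $\sigma\notin U$, return $0$. Otherwise, wait for an answer $c$ at some $[2\sigma+1,k]$, compute $b_G(\sigma\cat k)$ by the same procedure, and return $c+b_G(\sigma\cat k)$ modulo $2$. Each wait ends by Observation \ref{columns}. The recursion ends because $U$ is well-founded, by Lemma \ref{konig}. Hence $A_G\geq_g\R(b_G)$, whatever $G$ is.

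\medskip
\textbf{Part 2.}
Let $G$ be 1-generic relative to $T$. That is, for every $\Sigma^0_1(T)$ class $\mathcal O$ of reals, either $G\in\mathcal O$, or some initial segment of $G$ has no extension in $\mathcal O$. The usual finite extension construction computes such a $G$ uniformly from $T'$. (At stage $e$, ask $T'$ whether the current string has an extension in the $e$th class. If so, extend the string to secure membership. In either case, append one more bit.)

Put $A=A_G$ and $B=\R(b_G)$. These are uniformly recursive in $T'$, so they are Borel functions of $T$.

\medskip
\textbf{Part 3.}
Suppose that $T$ has a path $f$, and assume for a contradiction that $A_G\geq_g\R(b_G)$. Take $P$ from Lemma \ref{key}, with $C=A_G$ and $X=b_G$. The labellings on which $P$ makes a mistake form a $\Sigma^0_1(T)$ class,
\[
\mathcal O=\{H:P(A_H,\sigma,1-b_H(\sigma))\text{ for some }\sigma\}.
\]
By (a), $G\notin\mathcal O$. So some initial segment $\gamma$ of $G$ has no extension in $\mathcal O$.

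Choose an initial segment $\sigma$ of $f$ so long that every string extending $\sigma$, including $\sigma$ itself, has code at least $|\gamma|$. Let
\[
S=\{\tau\succeq\sigma: f\upharpoonright|\tau|\leq\tau\},\qquad H=G\mathbin{\triangle}S.
\]
Then $H$ extends $\gamma$. Also $\sigma\in S\subseteq U$, so $b_H=b_G\mathbin{\triangle}S$.

The reals $A_H$ and $A_G$ differ only at the numbers $[2\tau+1,k]$ for which exactly one of $\tau$ and $\tau\cat k$ belongs to $S$. If $\tau\in S$, this requires $k<f(|\tau|)$. If $\tau\notin S$, it requires $\tau\cat k=\sigma$. So there are only finitely many differences in each column, and by Observation \ref{columns}, $A_H$ agrees with $A_G$ on a density-1 set.

By (b), $P(A_H,\sigma,b_G(\sigma))$ holds. But $b_G(\sigma)=1-b_H(\sigma)$, so $H\in\mathcal O$. This contradicts the choice of $\gamma$.
\end{proof}

We close with a comment on why we label $T\up$ and not $T$. If $T$ has just one path, every generic oracle offers a step off that path, and from there each walk leaves $T$. In $T\up$, a single path widens into the set $S$, which contains all but finitely many children of each of its nodes. A generic oracle may omit finitely many entries from every column, and that is enough to cut $S$ off from the rest of the tree.

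\begin{thebibliography}{99}

\bibitem{CI} P. Cholak and G. Igusa, \emph{Density-1-bounding and quasiminimality in the generic degrees}, J. Symb. Log. 82 (2017), 931--957. arXiv:1512.09057.

\bibitem{GHPT} N. Greenberg, M. Harrison-Trainor, L. Patey and D. Turetsky, \emph{Computing sets from all infinite subsets}, Trans. Amer. Math. Soc. 374 (2021), 8131--8160. arXiv:2011.03386.

\bibitem{GS} M. Groszek and T. Slaman, \emph{Moduli of computation}, conference talk, Buenos Aires, 2007.

\bibitem{I} G. Igusa, \emph{The generic degrees of density-1 sets, and a characterization of the hyperarithmetic reals}, J. Symb. Log. 80 (2015), 1290--1314. Numbering and descriptions refer to arXiv:1402.3747.

\bibitem{JS} C. Jockusch and P. Schupp, \emph{Generic computability, Turing degrees, and asymptotic density}, J. London Math. Soc. 85 (2012), 472--490. arXiv:1010.5212.

\bibitem{KMSS} I. Kapovich, A. Miasnikov, P. Schupp and V. Shpilrain, \emph{Generic-case complexity, decision problems in group theory, and random walks}, J. Algebra 264 (2003), 665--694.

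\bibitem{Kec} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Sacks} G. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Sol} R. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978), 99--122.

\end{thebibliography}

\end{document}
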